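# Yang–Baxter equations for wild metaplectic covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Whittaker scattering matrices of every genuine principal series of every Brylinski–Deligne cover of $GL_r(F)$ come from one explicit solution of the Yang–Baxter equation. There is no restriction on the residue characteristic or on ramification. On unramified parameters, this solution is the image of Jimbo's $R$-matrix under a fibre functor on polynomial representations of quantum affine $\mathfrak{gl}_m$, where $m=n_Q$. In the previously known cases it is the familiar Drinfeld twist. For wild covers we prove that it is not a Drinfeld twist.

## 1. Introduction

Let $F$ be a non-archimedean local field with ring of integers $\mathfrak o$ and uniformizer $\varpi$. Its residue field has order $q$ and characteristic $p$. Put $v=q^{-1}$. Assume that $F$ contains $n$ distinct $n$-th roots of unity. Let $\tilde G$ be an $n$-fold Brylinski–Deligne cover of $GL_r(F)$ with quadratic form $Q$, and put
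$$m=n_Q=n/\gcd(n,Q(\alpha^\vee)).$$
We call the cover *tame* if $p\nmid m$ and *wild* otherwise.

### 1.1 Previous results

Let $b_1,\dots,b_m$ be a basis of $\mathbb C^m$. Let $g$ be a function on the nonzero residues mod $m$ with $g(k)g(-k)=v$. Define
$$R^g(z)(b_k\otimes b_l)=\frac1{1-vz}\begin{cases}(z-v)\,b_k\otimes b_k,&k=l,\\ (1-v)\,b_k\otimes b_l+g(k-l)(1-z)\,b_l\otimes b_k,&k<l,\\ (1-v)z\,b_k\otimes b_l+g(k-l)(1-z)\,b_l\otimes b_k,&k>l.\end{cases}$$
For constant $g$, this is Jimbo's intertwiner between tensor products of the evaluation modules $V_+(z)$ of $U_{\sqrt v}(\widehat{\mathfrak{gl}}_m)$. In general it is a Drinfeld twist of that intertwiner.

- Brubaker, Buciumas and Bump [BBB] showed, for one cover, that the scattering matrices of unramified principal series are given by $R^g$ with $g$ a Gauss sum.
- Frechette [Fr, Theorem 1.1] extended this to all covers, assuming $q\equiv1\pmod{2n}$. Her covers are Brylinski–Deligne covers of degree $2n$.
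- Gao, Gurevich and Karasiewicz [GGK] treated covers whose Levi blocks commute. They identified the Whittaker functor on the Iwahori block with the quantum affine Schur–Weyl functor.
- Buciumas [Bu] identifies Whittaker dimensions of Iwahori-spherical representations with dimensions of quantum group modules, and also treats symplectic groups. Zou [Zo2] describes the Gelfand–Graev module on other Bernstein blocks.

These results belong to the setting $p\nmid n$. For $p\mid n$ there are rank-one formulas for local coefficient matrices [Sz, GSS]. There are also formulas for Whittaker dimensions of Kazhdan–Patterson covers, obtained from the trace formula [FK, Zo1]. We know of no earlier $R$-matrix or quantum group description in the wild case.

### 1.2 The $R$-matrix

Fix an embedding $\mu_n\subset\mathbb C^\times$, and let $\langle a,b\rangle=(a,b)_n^{Q(\alpha^\vee)}$ be the indicated power of the Hilbert symbol. It is a perfect pairing on $A=F^\times/F^{\times m}$. Put
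$$d=|A|^{1/2}=m|m|^{-1/2},\qquad \eta_a=\langle a,\cdot\rangle .$$
Fix an additive character $\psi$ of conductor $\mathfrak o$. Give $\mathfrak o$ volume $1$, and put $d^\times t=dt/|t|$. For a character $\chi$ of $F^\times$, let
$$\Gamma(\chi)=\int_{F^\times}\psi(t)\chi(t)\,d^\times t$$
be Tate's gamma integral, taken over a sufficiently large ball and continued meromorphically.

In §2 we construct a finite-dimensional Hilbert space $V$ and unitary operators $H_a$ $(a\in A)$ on $V\otimes V$. We speak of the *even case* when $-1\in F^{\times m}$; this includes all covers in [Fr]. In the even case, $V$ is the $d$-dimensional Heisenberg representation $W_aW_b=\langle a,b\rangle W_bW_a$, and $H_a=W_a\otimes W_a^{-1}$. Define
$$\boxed{R(\chi)=\frac1d\sum_{a\in A}\Gamma(\chi\eta_a)\,H_a.}$$
A subscript $i$, as in $R_i$, means that the operator acts on factors $i,i+1$ of $V^{\otimes r}$.

Every genuine principal series has the form $I(\chi)=\operatorname{Ind}(\sigma\otimes\chi)$. Here $\chi=(\chi_1,\dots,\chi_r)$, and $(\sigma,E)$ is an irreducible representation of the metaplectic torus, normalized as in §3. Let $J$ be the twisted Jacquet functor, so that $J(\pi)^*$ is the space of Whittaker functionals on $\pi$. Then $J(I(\chi))=E$. The scattering matrices are the transposes of the maps $J(\mathcal A_i)$, where $\mathcal A_i:I(\chi)\to I(s_i\chi)$ is the standard intertwiner (§3).

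### 1.3 New results

**Theorem A.** *Let $F$, the cover and the principal series be arbitrary.*

1. *We have $R_1(\chi')R_2(\chi\chi')R_1(\chi)=R_2(\chi)R_1(\chi\chi')R_2(\chi')$ for characters $\chi,\chi'$ of $F^\times$, and $R(\chi^{-1})R(\chi)$ is a scalar.*
2. *There is a linear map $\theta:E\to V^{\otimes r}$ of maximal rank, independent of $\chi$ and $i$, with*
$$\theta\circ J(\mathcal A_i)=R_i(\chi_i/\chi_{i+1})\circ\theta .$$
*There is also an isomorphism $E^{\oplus(\dim V)^r}\cong (V^{\otimes r})^{\oplus\dim E}$ with this property.*

Let $\chi_x$ be the unramified character with $\chi_x(\varpi)=x$. Normalize by setting
$$S(x)=|m|^{-1/2}\,\frac{1-z}{1-vz}\,R(\chi_x),\qquad z=x^m .$$
With $y=v^{1/m}>0$, put
$$B_k=S_{k-1}(y^{k-1})\cdots S_2(y^2)S_1(y),\qquad \Omega_k=B_2B_3\cdots B_k\in\operatorname{End}(V^{\otimes k}),\qquad D_k=\operatorname{rank}\Omega_k .$$
Empty products are the identity, so $D_0=1$ and $D_1=\dim V$.

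Let $\mathcal P_m$ be the category of finite-dimensional polynomial $U_{\sqrt v}(\widehat{\mathfrak{gl}}_m)$-modules (§5). A *fibre functor* is an exact, faithful, linear, monoidal functor to finite-dimensional vector spaces. A Drinfeld twist changes only the monoidal structure of the forgetful functor.

**Theorem B.** *There is a fibre functor $\Phi$ on $\mathcal P_m$ that sends $V_+(x_1^m)\otimes\cdots\otimes V_+(x_r^m)$ to $V^{\otimes r}$ and Jimbo's intertwiners to $S_i(x_i/x_{i+1})$. The polynomial $\sum_kD_kt^k$ has degree exactly $m$. Write it as $\prod_{j=1}^m(1+\xi_jt)$. Then $\dim\Phi(L)$ is the $\mathfrak{gl}_m$-character of $L$ evaluated at $(\xi_1,\dots,\xi_m)$.*

**Theorem C.**

1. *Summing over unordered pairs of distinct $m$-th roots of unity in $F$, we have*
$$D_2=\Big(\frac{\dim V}{m}\Big)^2\sum_{\{\zeta,\zeta'\}}|\zeta-\zeta'| .$$
2. *In the tame even case, a monomial change of basis turns $S_i(x_i/x_{i+1})$ into $R^g_i(x_i^m/x_{i+1}^m)$, with $g$ a Gauss sum.*
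3. *In the wild case, there is no $N$ such that, for all $r$, isomorphisms depending on $(x_1,\dots,x_r)$ turn the $S_i(x_i/x_{i+1})$ into Jimbo's intertwiners for $\widehat{\mathfrak{gl}}_N$ at $x_i^m/x_{i+1}^m$, or into a Drinfeld twist of them. This remains true after tensoring both sides with nonzero finite-dimensional multiplicity spaces.*

Theorems A and C(2) recover [Fr, Theorem 1.1]. Theorem C(3) shows that Drinfeld twists must be replaced by more general fibre functors once tameness is dropped.

Call the cover *block-commutative* if the off-diagonal entries of the bilinear form of $Q$ are divisible by $n$. These are the covers of [GGK], and they include Savin's covers.

**Theorem D.** *Let the cover be block-commutative, tame or wild. The finite-length representations in the Bernstein block of $\operatorname{Ind}\sigma$ form a category equivalent to the finite-dimensional modules over the affine Hecke algebra of $GL_r$ with parameter $q$. Under this equivalence, $J$ is the Schur–Weyl functor followed by $\Phi$.*

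For example, take Savin's fourfold cover over $\mathbb Q_2(\sqrt{-1})$. Then $m=2$, $\dim V=4$, $D_2=1$ and $\xi_j=2\pm\sqrt3$. Evaluation modules of dimensions $2,3,4$ therefore correspond to Whittaker spaces of dimensions $4,15,56$.

**Scope and credit.** For Kazhdan–Patterson covers in characteristic zero, the numbers $D_k$ can also be extracted from [FK, Zo1]. We do not claim their values as new; our proofs are local and independent of those papers. We do not extend the partition function formula in [Fr], which requires a spherical vector.

The rank-one calculation in §3 follows [KP, Sz, GSS]. Building Hecke modules from $R$-matrices follows [BBBF]. Proposition 7 adapts Tadić's proof that Speh representations are unitary [Ta]. The shape of $R$ recalls Belavin's $R$-matrix. For quantum groups of finite type, fibre functors that change dimensions go back to Gurevich and to Dubois-Violette and Launer.

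## 2. The algebra of the Hilbert symbol

We have $\langle a,b\rangle\langle b,a\rangle=1$ and $\langle a,a\rangle=\langle a,-1\rangle=(-1)^{\epsilon(a)}$, where $\epsilon:A\to\{0,1\}$ is additive mod $2$. The even case is the case $\epsilon=0$.

The pairing $\langle a,b\rangle(-1)^{\epsilon(a)\epsilon(b)}$ is alternating. It is therefore the commutator of an irreducible unitary projective representation $a\mapsto W_a$ on a space $V_0$, with $W_1=1$.

In the even case put $V=V_0$, $U_a=K_a=W_a$ and $U'_a=W_a^{-1}$. Otherwise put $V=V_0\otimes\mathbb C^2$ and
$$U_a=W_a\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}^{\epsilon(a)},\quad U'_a=W_a^{-1}\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix}^{\epsilon(a)},\quad K_a=W_a\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\epsilon(a)} .$$
In both cases set $H_a=U_a\otimes U'_a$. Let $c_i(a)$ be $H_a$ acting on factors $i,i+1$. Then
$$c_i(a)c_i(b)=\langle a,b\rangle c_i(ab),\qquad c_i(a)c_{i+1}(b)=\langle a,b\rangle^{-1}c_{i+1}(b)c_i(a),\tag{1}$$
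and $c_i(a)$ commutes with $c_j(b)$ when $|i-j|>1$. Let $\mathcal C_r$ be the span of the monomials $c_1(a_1)\cdots c_{r-1}(a_{r-1})$. It is closed under products and adjoints, so it is a semisimple algebra.

Let $\tau$ be the trace on $V^{\otimes r}$, normalized by $\tau(1)=1$. Conjugation by $K_{b_1}\otimes\cdots\otimes K_{b_r}$ multiplies $c_i(a)$ by $\langle b_i/b_{i+1},a\rangle$. Hence **$\tau$ vanishes on every nontrivial monomial.** In particular, the monomials are linearly independent, and the relations above, together with $c_i(1)=1$, present $\mathcal C_r$.

Drop the index $i$, and put
$$P[b]=d^{-1}\sum_a\langle b,a\rangle c(a),\qquad P=P[1].$$
Thus $P$ is a Gaussian braid generator, as in the work of Goldschmidt and Jones. Using $c(b)^*=c(b)^{-1}=\langle b,b\rangle c(b^{-1})$ and reindexing the sums gives
$$Pc(b)^{-1}=P[b]=c(b^{-1})^{-1}P,\qquad P[b]^*=P[-b].\tag{2}$$
Therefore $PP^*=d^{-1}\sum_bP[b]=1$, and
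$$P^{-1}c(t)=(c(t)^{-1}P)^*=P[-1/t]=d^{-1}\sum_a\eta_a(-t)c(a).$$
Integrating this identity, we obtain
$$P^{-1}\int\psi(-t)\chi(t)c(t)\,d^\times t=\chi(-1)R(\chi).\tag{3}$$
In the even case the $d^{-1/2}W_a$ form an orthonormal basis of $\operatorname{End}V$, so $P$ is the flip of the two factors.

## 3. Proof of Theorem A

**The cover.** We use the standard structure of $\tilde G$ [GG]. Unipotent subgroups lift canonically, compatibly with conjugation. Let $e_{\pm i}(t)$ be the lifted root elements for $\pm\alpha_i$, and put
$$w_i(t)=e_i(t)e_{-i}(-1/t)e_i(t),\qquad w_i=w_i(1),\qquad h_i(t)=w_i(t)w_i^{-1}.$$
Then $h_i(a)h_i(b)=\langle a,b\rangle h_i(ab)$. For $\gamma$ in the metaplectic torus $\tilde T$, we have $\gamma w_i(a)\gamma^{-1}=w_i(\alpha_i(\gamma)a)$. It follows that
$$\gamma h_i(a)\gamma^{-1}=\langle\alpha_i(\gamma),a\rangle h_i(a),\qquad w_i\gamma w_i^{-1}=h_i(\alpha_i(\gamma))^{-1}\gamma.\tag{4}$$
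From $w_i^{-1}e_{\pm i}(t)w_i=e_{\mp i}(-t)$ we also get
$$w_i^{-1}e_i(1/t)=e_i(-t)h_i(t)e_{-i}(t).\tag{5}$$

**The torus representation.** For $t\in F^{\times m}$, the element $h_i(t)$ is central in $\tilde T$ and multiplicative in $t$. Characters of $F^{\times m}$ extend to $F^\times$. So every irreducible genuine representation of $\tilde T$ is $\sigma\otimes\chi$ with $\sigma$ trivial on all $h_i(F^{\times m})$. This is our normalization of $\sigma$.

By (4), the rule $c_i(a)\mapsto\sigma(h_i(a))$ makes $E$ a $\mathcal C_r$-module. The values $\alpha_i(\gamma)$ can be prescribed arbitrarily, so (4) also shows that nontrivial monomials have trace zero on $E$. Thus the $\mathcal C_r$-modules $E$ and $V^{\otimes r}$ have proportional characters. By semisimplicity, $E$ is faithful, one of the two modules is a direct summand of the other, and
$$E^{\oplus(\dim V)^r}\cong(V^{\otimes r})^{\oplus\dim E}.$$
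For part 2, it remains to show that $J(\mathcal A_i)$ is the action of $R_i(\chi_i/\chi_{i+1})\in\mathcal C_r$.

**The intertwiner.** By (2) and (4), $\sigma(\gamma)P_i\sigma(\gamma)^{-1}=P_ic_i(\alpha_i(\gamma))^{-1}$. Hence
$$P_i^{-1}\sigma(\gamma)P_i=\sigma(w_i\gamma w_i^{-1}).\tag{6}$$
Induction is normalized throughout. The standard integral
$$(\mathcal A_i^0f)(g)=\int_Ff(w_i^{-1}e_i(s)g)\,ds$$
converges when $\operatorname{Re}(\chi_i/\chi_{i+1})>0$ and continues rationally [KP, §I.2]. By (6), the operator
$$\mathcal A_i=(\chi_i/\chi_{i+1})(-1)\,P_i^{-1}\mathcal A_i^0$$
maps $I(\chi)$ to $I(s_i\chi)$.

Let $N$ be the upper unipotent subgroup, with character $\psi(u)=\psi(\sum u_{j,j+1})$. Let $w_0$ lift the antidiagonal matrix with alternating signs, so that $w_0e_{-i}(t)w_0^{-1}=e_{r-i}(-t)$. The Jacquet integral
$$\lambda(f)=\int_Nf(w_0^{-1}u)\psi(u)^{-1}du$$
stabilizes on large compact open subgroups and induces an isomorphism $J(I(\chi))\cong E$. Functions supported in the big cell already surject onto $E$ ([KP, §I.3], following [CS]).

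Take such a function $f$, and put $\varphi(u)=f(w_0^{-1}u)$, which has compact support. Substituting $s=1/t$ and using (5) gives
$$(\mathcal A_i^0f)(w_0^{-1}u)=\int(\chi_i/\chi_{i+1})(t)\,c_i(t)\,\varphi(e_{r-i}(-t)u)\,d^\times t .$$
Integrate against $\psi(u)^{-1}$ over a large compact open subgroup containing the support of $\varphi$. This confines $t$ to a large ball, and yields
$$\lambda(\mathcal A_i^0f)=\Big(\int\psi(-t)(\chi_i/\chi_{i+1})(t)c_i(t)\,d^\times t\Big)\lambda(f).$$
By (3) and continuation, $J(\mathcal A_i)=R_i(\chi_i/\chi_{i+1})$. This proves part 2.

**The Yang–Baxter equation.** Take $r=3$. Conjugation by $w_2w_1$ carries $e_{\pm2}(t)$ to $e_{\pm1}(t)$. It therefore carries $w_2$ to $w_1$ and $h_2(a)$ to $h_1(a)$. So $w_1w_2w_1=w_2w_1w_2$, and (6) gives $P_1P_2P_1=P_2P_1P_2$.

Both $\mathcal A^0_1\mathcal A^0_2\mathcal A^0_1$ and $\mathcal A^0_2\mathcal A^0_1\mathcal A^0_2$ equal the intertwining integral over $N$ for $w_1w_2w_1$. The sign factors on the two sides also agree. Hence the $\mathcal A_i$ satisfy the braid relation. Applying $J$ and using the faithfulness of $E$ gives the Yang–Baxter equation.

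Now take $r=2$. After a generic unramified twist, $\sigma\otimes\chi\not\cong\sigma\otimes s_1\chi$. Frobenius reciprocity and the geometric lemma then give $\operatorname{End}I(\chi)=\mathbb C$. So $\mathcal A_1\mathcal A_1$ is a scalar, and applying $J$ finishes part 1. ∎

## 4. The unramified family

Put $\kappa(x)=(1-x)(1-x^{-1})$. For $\eta\in\hat A$, let $f(\eta)$ be the larger of $1$ and the conductor exponent of $\eta$. The standard evaluations are
$$\Gamma(\chi_x)=\frac{1-v/x}{1-x},$$
and, for ramified $\eta$,
$$\Gamma(\chi_x\eta)=x^{-f(\eta)}\Gamma(\eta),\qquad\Gamma(\eta)\Gamma(\eta^{-1})=\eta(-1)v^{f(\eta)} .$$
Fix a primitive $m$-th root of unity $\omega\in\mathbb C$. The unramified elements of $\hat A$ are the $\chi_{\omega^j}$. We will use the elementary identity $\sum_{j\bmod m}\kappa(\omega^jx)^{-1}=m^2/\kappa(x^m)$.

**Lemma 1.** *Put $\Lambda=\sum_{\{\zeta,\zeta'\}}(1-|\zeta-\zeta'|)$, summed as in Theorem C. Then*
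$$\sum_{\eta\in\hat A} v^{f(\eta)}=m^2v,\qquad \sum_{\eta\in\hat A} f(\eta)v^{f(\eta)}=m^2v+\frac{mv(1+v)}{1-v}\Lambda .$$

*Proof.* For $t\in\mathfrak o$, put $o_\zeta(t)=\operatorname{ord}(t-\zeta)$ and $o(t)=\operatorname{ord}(t^m-1)=\sum_\zeta o_\zeta(t)$. The $m$-th power map on $(\mathfrak o/\varpi^j)^\times$ has kernel and cokernel of equal order. So for $j\ge1$,
$$\#\{\eta:f(\eta)\le j\}=m\,q^j\operatorname{vol}\{o\ge j\}.$$
Since $v^f=(1-v)\sum_{j\ge f}v^j$ and $fv^f=\sum_{j\ge f}v^j((1-v)j-v)$, the two sums equal
$$m(1-v)\int_{\mathfrak o}o\qquad\text{and}\qquad m\int_{\mathfrak o}\beta(o),\qquad\text{where }\beta(k)=(1-v)\tfrac{k(k+1)}2-vk .$$
Now $\int o_\zeta=v/(1-v)$, which gives the first formula. For the second, use
$$\beta(o)=\sum_\zeta\beta(o_\zeta)+(1-v)\sum_{\{\zeta,\zeta'\}}o_\zeta o_{\zeta'},\qquad \int\beta(o_\zeta)=v.$$
Finally, with $e=\operatorname{ord}(\zeta-\zeta')$,
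$$\int o_\zeta o_{\zeta'}=\sum_{i,j\ge1,\ \min(i,j)\le e}v^{\max(i,j)}=\frac{v(1+v)(1-v^e)}{(1-v)^2}.\qquad∎$$

Let $u\in A$ satisfy $\eta_u=\chi_\omega$. Since $\eta_u(-1)=1$, we have $\epsilon(u)=0$. Let $K$ be a scalar multiple of $K_u$ with $K^m=1$. Then $H_u=K\otimes K^{-1}$. Write $K^{(j)}$ for $K$ acting on the $j$-th factor.

**Lemma 2.**

1. *$(1-vx^m)S(x)$ is a Laurent polynomial, $S(1)=1$, and $S(x^{-1})S(x)=1$.*
2. *$S(x)$ is Hermitian for real $x$.*
3. *$S(\omega x)K^{(1)}=K^{(2)}S(x)$ and $S(x/\omega)K^{(2)}=K^{(1)}S(x)$.*

*Proof.* (1) On $\mathbb C^\times$, the poles of $R(\chi_x)$ are simple and lie at $x^m=1$. At $x=1$ only the term $a=1$ is singular, and it gives $S(1)=1$.

Put $\Gamma^+_\eta=\Gamma(\chi_x\eta)$ and $\Gamma^-_\eta=\eta(-1)\Gamma(\chi_x^{-1}\eta^{-1})$. We compute the scalar $\mu(x)=R(\chi_x^{-1})R(\chi_x)$ by applying $\tau$. We have $\Gamma(\chi_x)\Gamma(\chi_x^{-1})=v+(1-v)^2/\kappa(x)$, so Lemma 1 gives
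$$d^2\mu(x)=\sum_\eta\Gamma^-_\eta\Gamma^+_\eta=m^2v+\frac{m^2(1-v)^2}{\kappa(z)}=\frac{m^2(1-vz)(1-v/z)}{\kappa(z)}.\tag{7}$$
This is the familiar rank-one Plancherel formula. It gives $S(x^{-1})S(x)=1$.

(2) For real $x$ we have $\overline{\Gamma(\chi_x\eta_a)}=\langle a,a\rangle\Gamma(\chi_x\eta_{1/a})$. Also $H_a^*=\langle a,a\rangle H_{1/a}$.

(3) We have $K^{(2)}H_a(K^{(1)})^{-1}=\langle a,u\rangle H_aH_u^{-1}=H_{a/u}$, which gives the first identity. The second follows because $K\otimes K$ commutes with every $H_a$. ∎

**Proof of Theorem C(1).** By (7), $\mu$ has a simple zero at $x=y$. Both $R(\chi_x)$ and $R(\chi_x^{-1})$ are regular there. So the elementary divisors of $R(\chi_x)$ at $y$ are $1$ or $x-y$, and $\det R(\chi_x)$ vanishes to order $(\dim V)^2-D_2$.

Put $\partial=x\,d/dx$. Then $\tau(R^{-1}\partial R)=\sum_\eta\Gamma^-_\eta\,\partial\Gamma^+_\eta/(d^2\mu)$. Taking residues at $y$ gives
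$$1-\frac{D_2}{(\dim V)^2}=\frac12+\frac{\Xi(y)}{2d^2\,\partial\mu(y)},\qquad \Xi=\sum_\eta(\Gamma^-_\eta\,\partial\Gamma^+_\eta-\Gamma^+_\eta\,\partial\Gamma^-_\eta).$$
A ramified $\eta$ contributes $-2f(\eta)v^{f(\eta)}$ to $\Xi$. The character $\chi_{\omega^j}$ contributes $-2v-(1-v)(1-3v)/\kappa(\omega^jx)$. By Lemma 1, (7) and $\kappa(v)=-(1-v)^2/v$,
$$\Xi(y)=-\frac{mv(1+v)}{1-v}(m+2\Lambda),\qquad d^2\,\partial\mu(y)=-\frac{m^3v(1+v)}{1-v}.$$
Hence $D_2/(\dim V)^2=\big(\binom m2-\Lambda\big)/m^2$, as claimed. ∎

## 5. The Hecke algebra and the functor $\Phi$

### 5.1 Standard facts

Let $\mathcal H_r$ be the affine Hecke algebra of $GL_r$. We realize it in $\mathbb C(X_1,\dots,X_r)\rtimes\mathfrak S_r$ as the subalgebra generated by the $X_j^{\pm1}$ and
$$T_i=q+\frac{X_{i+1}-qX_i}{X_{i+1}-X_i}(s_i-1).\tag{8}$$
Thus $(T_i-q)(T_i+1)=0$ and $T_iX_iT_i=qX_{i+1}$. Let $\mathcal H_r^0$ be the finite Hecke algebra, generated by the $T_i$.

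Let $\mathcal M$ be the direct sum over $r$ of the categories of finite-dimensional right $\mathcal H_r$-modules. It is monoidal under the induction product $\circ$.

For $z\in(\mathbb C^\times)^r$, put $M(z)=\mathbb C_z\otimes_{\mathbb C[X^{\pm1}]}\mathcal H_r$. If $z_i\ne qz_{i+1}$, the normalized intertwiner $\iota_i:M(z)\to M(s_iz)$ is given by
$$1\otimes1\longmapsto1\otimes\Big(1+\frac{z_i-z_{i+1}}{z_i-qz_{i+1}}(T_i-q)\Big).$$

A *segment* $\Delta=(z,qz,\dots,q^{k-1}z)$ defines a character $Z(\Delta)$ of $\mathcal H_k$, with $T_i\mapsto q$ and $X_j\mapsto q^{j-1}z$. Two segments are *linked* if neither contains the other and their union is a segment. We use the following known facts.

**(H1)** $\mathcal H_r$ has finite global dimension [OS]. Every simple module embeds in some $M(z)$ [Ro].

**(H2)** The $Z(\Delta)$ generate the Grothendieck ring of $\mathcal M$ [Ze, Ro].

**(H3)** Let $0<z_1\le\dots\le z_r$, and write the multiset $z$ as a union of pairwise unlinked segments $\Delta^1,\dots,\Delta^s$. The image of the long intertwiner $M(z)\to M(w_0z)$ is the irreducible spherical constituent, which is $Z(\Delta^1)\circ\dots\circ Z(\Delta^s)$ [Ka; Ze, Theorem 4.2].

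Jimbo's matrix and (8) make $\mathbb T_r=(\mathbb C^m[X^{\pm1}])^{\otimes r}$ an $\mathcal H_r$-module. This is the affine tensor space $\mathcal H_r\otimes_{\mathcal H_r^0}(\mathbb C^m)^{\otimes r}$, and it carries a commuting action of the quantum group. The Schur–Weyl functor $\Phi_0(M)=M\otimes_{\mathcal H_r}\mathbb T_r$ is exact and monoidal. It sends $M(z)$ to $\bigotimes_jV_+(z_j)$ and $\iota_i$ to Jimbo's intertwiner [CP, DDF].

We define $\mathcal P_m$ as the Serre quotient $\mathcal M/\ker\Phi_0$. Since $\mathbb T_r$ is projective, this is the category of finite-dimensional modules over the affine $q$-Schur algebras, that is, of polynomial representations [DDF].

### 5.2 Construction of $\Phi$

Put
$$\mathbb V=\{\phi\in V[x^{\pm1}]:\phi(\omega x)=K\phi(x)\}=\bigoplus_{j\in\mathbb Z}x^j\ker(K-\omega^j),\qquad \mathbb V_r=\mathbb V^{\otimes r}.$$
Let $X_j$ act by $x_j^m$. Then $\mathbb V_r$ is free over $\mathbb C[X^{\pm1}]$. Evaluation at $x=(x_1,\dots,x_r)$ identifies its fibre at $z=(x_1^m,\dots,x_r^m)$ with $V^{\otimes r}$.

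**Lemma 3.** *The formula $(s_i\phi)(x)=S_i(x_{i+1}/x_i)\phi(s_ix)$, together with (8), makes $\mathbb V_r$ an $\mathcal H_r$-module.*

*Proof.* By Lemma 2(3), $s_i$ preserves the space of rational functions with the given quasi-periodicity. By Theorem A(1) and Lemma 2(1), these operators define an action of $\mathbb C(X)\rtimes\mathfrak S_r$.

Let $\phi\in\mathbb V_r$. Then $(X_{i+1}-qX_i)(s_i\phi-\phi)$ is a Laurent polynomial. It vanishes on $x_i=x_{i+1}$ because $S(1)=1$. By quasi-periodicity it vanishes on $x_i^m=x_{i+1}^m$. Hence $T_i\phi\in\mathbb V_r$. ∎

Define $\Phi(M)=M\otimes_{\mathcal H_r}\mathbb V_r$.

**Lemma 4.** *The functor $\Phi$ is exact and monoidal on $\mathcal M$. It sends $M(z)$ to $V^{\otimes r}$ and $\iota_i$ to $S_i(x_i/x_{i+1})$.*

*Proof.* It is monoidal because $\mathbb V_{k+l}=\mathbb V_k\otimes\mathbb V_l$ as $\mathcal H_k\otimes\mathcal H_l$-modules. By (8), $\Phi(\iota_i)$ sends $\phi(x)$ to $(s_i\phi)(s_ix)=S_i(x_i/x_{i+1})\phi(x)$. The case $z_i=z_{i+1}$ follows by continuity.

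For exactness we argue as in Chan and Savin's projectivity criterion. Freeness over $\mathbb C[X^{\pm1}]$ gives $\operatorname{Tor}_j(M(z),\mathbb V_r)=0$ for $j>0$. Suppose that $\operatorname{Tor}_j(M,\mathbb V_r)\neq0$ for some $j>0$ and some finite-dimensional $M$. By (H1) we may take $j$ maximal, then take $M$ simple and embed it in some $M(z)$. Then $\operatorname{Tor}_j(M,\mathbb V_r)\cong\operatorname{Tor}_{j+1}(M(z)/M,\mathbb V_r)=0$, a contradiction. ∎

Define $S_w(x)$ for $w\in\mathfrak S_r$ by $S_{s_i}(x)=S_i(x_i/x_{i+1})$ and the cocycle rule $S_{ww'}(x)=S_w(w'x)S_{w'}(x)$. Along a reduced word, the arguments that occur are ratios $x_i/x_j$ with $i<j$. So every $S_w$ is regular when $0<x_1\le\dots\le x_r$. For such $x$, put $\Omega(z)=S_{w_0}(x)$, where $z_j=x_j^m$. If $z$ is a segment of length $k$, then $\Omega(z)=\Omega_k$.

**Lemma 5.** *We have $\dim\Phi(Z(\Delta))=D_{|\Delta|}$. In the situation of (H3), $\operatorname{rank}\Omega(z)=\prod_jD_{|\Delta^j|}$.*

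*Proof.* Rescaling all $x_j$ by one constant commutes with the $T_i$. So $\dim\Phi(Z(\Delta))$ depends only on $|\Delta|$. Now apply Lemma 4 to (H3). ∎

## 6. Positivity and the proof of Theorem B

We must show that $\Phi$ and $\Phi_0$ kill the same modules. The main point is that $\Omega_k$ vanishes exactly when $k>m$, although $\dim V$ can be much larger than $m$.

Call a weakly increasing positive tuple $z$ *symmetric* if $w_0z=z^{-1}$.

**Lemma 6.** *If $z$ is symmetric, then $\Omega(z)$ is Hermitian. If $z$ is the increasing rearrangement of two symmetric tuples $z',z''$, then*
$$\Omega(z)=B^*\big(\Omega(z')\otimes\Omega(z'')\big)B$$
*for some operator $B$.*

*Proof.* Lemma 2(2) and induction on length give $S_w(x)^*=S_{w^{-1}}(wx^{-1})$ for real $x$. This proves the first claim.

Choose $w$ with $wx=(x',x'')$, and put $B=S_w(x)$. Let $w'$ reverse each of the two blocks, so that $w'wx=wx^{-1}$. By the cocycle rule, the right side of the claimed identity is $S_{w^{-1}w'w}(x)$; all three factors are regular at $x$.

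Since $w^{-1}w'wx=w_0x$, we have $w^{-1}w'w=w_0s$ with $s$ fixing $x$. Such an $s$ is a product of reflections $s_i$ with $x_i=x_{i+1}$. Hence $S_s(x)=1$, and the right side is $\Omega(z)$. ∎

**Proposition 7.** *Every $\Omega_k$ is positive semidefinite.*

*Proof.* This is clear for $k=0,1$. Assume it for $k-1$ and $k$. If $\Omega_{k-1}=0$, then $\Omega_{k+1}=0$, so assume $\Omega_{k-1}\ne0$.

Let $\Delta_k$ be the symmetric segment of length $k$. For $0\le t\le\frac12$, let $z(t)$ be the increasing rearrangement of $q^t\Delta_k$ and $q^{-t}\Delta_k$. This tuple is symmetric, so $\Omega(z(t))$ is a continuous family of Hermitian operators.

At $t=0$ the operator is positive semidefinite, by Lemma 6. For $t<\frac12$ the two segments are unlinked, so the rank is constantly $D_k^2$ by Lemma 5. The signature is therefore constant for $t<\frac12$. Passing to the limit gives $\Omega(z(\frac12))\ge0$.

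Now $z(\frac12)$ is the union of the unlinked segments $\Delta_{k+1}$ and $\Delta_{k-1}$. Put $C=\Omega_{k+1}\otimes\Omega_{k-1}$. By Lemmas 5 and 6, $\Omega(z(\frac12))=B^*CB$ has the same rank as $C$. So the image of $B$ surjects onto $V^{\otimes2k}/\ker C$, and $C\ge0$. Since $\Omega_{k-1}$ is nonzero and positive semidefinite, $\Omega_{k+1}\ge0$. ∎

**Proposition 8.** *We have $D_k\ne0$ if and only if $k\le m$.*

*Proof.* For $k\ge1$ we have
$$\Omega_{k+1}=\Omega_kS_k(y^k)B_k,\qquad \Omega_k=\Omega_k^*=B_k^*\Omega_{k-1}.$$
Both $\Omega_k$ and $B_k$ lie in $\mathcal C_k$. Since $\tau$ kills every monomial containing some $c_k(a)$ with $a\neq1$,
$$\tau(\Omega_{k+1})=\tau(S(y^k))\;\tau(B_k^*\Omega_{k-1}B_k).$$
The first factor is a nonzero multiple of $\Gamma(\chi_{y^k})=(1-v/y^k)/(1-y^k)$. It vanishes exactly when $k=m$. By Proposition 7, the second factor is positive whenever $\Omega_k=\Omega_{k-1}B_k$ is nonzero.

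By induction, $\Omega_k\ne0$ for $k\le m$, while $\tau(\Omega_{m+1})=0$. Positivity forces $\Omega_{m+1}=0$, and hence $\Omega_k=0$ for all $k>m$. ∎

**Proof of Theorem B.** By Proposition 8, there are $\xi_1,\dots,\xi_m$ with $D_k=e_k(\xi)$ for all $k$, where $e_k$ is the elementary symmetric function.

Label the simple $\mathcal H^0_r$-modules by partitions, with $T_i\mapsto q$ labelled by $(1^r)$. Put
$$\operatorname{ch}M=\sum_\lambda[M|_{\mathcal H_r^0}:\lambda]\,s_\lambda,$$
where $s_\lambda$ is the Schur function. This is a ring homomorphism sending $Z(\Delta)$ to $e_{|\Delta|}$. By finite Schur–Weyl duality, the character of $\Phi_0(M)$ is $\operatorname{ch}M$ in $m$ variables.

The ring homomorphisms $\dim\Phi$ and $M\mapsto(\operatorname{ch}M)(\xi)$ agree on all $Z(\Delta)$. By (H2),
$$\dim\Phi(M)=(\operatorname{ch}M)(\xi_1,\dots,\xi_m).\tag{9}$$

The evaluation homomorphism $\mathcal H_r\to\mathcal H_r^0$ shows that each $s_\lambda$ equals $\operatorname{ch}M$ for some module $M$. So $s_\lambda(\xi)\ge0$ for all $\lambda$.

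Suppose that $\lambda$ has at most $m$ rows. By Pieri's rule, $s_\lambda e_1^{m\lambda_1-|\lambda|}$ is a nonnegative combination of Schur functions that includes the rectangle with $m$ rows of length $\lambda_1$. The value of this rectangle at $\xi$ is $D_m^{\lambda_1}>0$. Hence $s_\lambda(\xi)>0$.

It follows from (9) that $\Phi(M)=0$ exactly when all partitions occurring in $\operatorname{ch}M$ have more than $m$ rows. That is, $\ker\Phi=\ker\Phi_0$. So $\Phi$ descends to an exact monoidal functor on $\mathcal P_m$ that kills no nonzero object, and such a functor is faithful. Lemma 4 and (9) give the remaining assertions. ∎

## 7. Proof of Theorem C(2) and C(3)

**The tame even case.** Take a basis $\mathbf e_j$ $(j\in\mathbb Z/m)$ of $V$, with
$$W_{\varpi^kt}\,\mathbf e_j=\langle t,\varpi\rangle^j\mathbf e_{j+k}\qquad(t\in\mathfrak o^\times).$$
Then $H_{\varpi^kt}(\mathbf e_i\otimes \mathbf e_j)=\langle t,\varpi\rangle^{i-j+k}\mathbf e_{i+k}\otimes \mathbf e_{j-k}$. Put
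$$g(l)=\int_{\mathfrak o^\times}\psi(t/\varpi)\langle t,\varpi\rangle^l\,dt.$$
Thus $g(0)=-v$, and $g(l)g(-l)=v$ for $l\not\equiv0$.

In (3), only the valuation $k=-1$ and the valuations $k\ge0$ with $k\equiv j-i$ contribute. Writing $[\,\cdot\,]$ for the least nonnegative residue mod $m$, we get
$$(1-vz)S(x)(\mathbf e_i\otimes \mathbf e_j)=(1-v)x^{[j-i]}\,\mathbf e_i\otimes \mathbf e_j+x^{-1}g(i-j-1)(1-z)\,\mathbf e_{j+1}\otimes \mathbf e_{i-1}.$$
These are the Kazhdan–Patterson coefficients. At the parameter $(x_1,\dots,x_r)$, identify
$$b_{k_1}\otimes\dots\otimes b_{k_r}\quad\text{with}\quad\bigotimes_l x_l^{k_l-l}\,\mathbf e_{k_l-l}.$$
Consider positions $l,l+1$, so that $j-i=k_{l+1}-k_l-1$. The power of $x$ in the first term becomes $x^{[j-i]-(j-i)}$. This equals $1$ if $k_l<k_{l+1}$, and $z$ otherwise. The coefficient of the second term becomes $g(k_l-k_{l+1})(1-z)$. When $k_l=k_{l+1}$, the two terms add up to $z-v$. The resulting matrix is $R^g$.

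**The wild case.** A Drinfeld twist changes intertwiners by invertible operators on their sources and targets. It therefore does not change the ranks of their composites. For $\widehat{\mathfrak{gl}}_N$, the composite corresponding to $\Omega_k$ is the $q$-antisymmetrizer, which has rank $\binom Nk$.

An identification as in C(3) would thus give
$$D_k/(\dim V)^k=\tbinom Nk/N^k\quad\text{for all }k.$$
Proposition 8 forces $N=m$. Taking $k=2$ and using C(1), we get $|\zeta-\zeta'|=1$ for all distinct $\zeta,\zeta'\in\mu_m$. This is false when $p\mid m$, because a primitive $p$-th root of unity is congruent to $1$ modulo $\varpi$. ∎

## 8. Proof of Theorem D

We compute the endomorphism algebra of a projective generator, following the method of Bernstein and Heiermann.

**Step 1: the generator.** For a block-commutative cover, the commutator on $\tilde T$ is $\prod_j\langle t_j,t'_j\rangle$. It is alternating, so we are in the even case. By the uniqueness of Heisenberg representations, we may take $E=V^{\otimes r}$ with $\sigma(t)$ proportional to $\bigotimes_jW_{t_j}$. Then $\sigma(h_i(a))$ and $c_i(a)$ differ by a character of $A$. After conjugating by a suitable $\bigotimes_jW_{b_j}$, they are equal.

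Let $t\in\tilde T$ act on $E[x_1^{\pm1},\dots,x_r^{\pm1}]$ by $\sigma(t)\prod_jx_j^{\operatorname{ord}t_j}$. Since $KW_aK^{-1}=\omega^{\operatorname{ord}a}W_a$, this action preserves
$$\mathbb V_r=\bigoplus_{\nu\in\mathbb Z^r}x^\nu E_\nu,\qquad E_\nu=\bigcap_j\ker(K^{(j)}-\omega^{\nu_j}).$$
Let $\tilde T^0$ be the preimage of $T(\mathfrak o)$. The group $\tilde T/\tilde T^0$ permutes the summands simply transitively, so $\mathbb V_r=\operatorname{ind}_{\tilde T^0}^{\tilde T}E_0$.

The operators $\sigma(\tilde T^0)$ span the commutant of the $K^{(j)}$. So the $E_\nu$ are irreducible over $\tilde T^0$, and two of them are isomorphic exactly when their indices agree mod $m$. Therefore $\mathbb V_r$ is a finitely generated projective generator of the block of $\sigma$, and $\operatorname{End}_{\tilde T}\mathbb V_r=\mathbb C[X^{\pm1}]$.

Bernstein's theorem, which holds for covers [FP, §9], says that $\Pi=\operatorname{Ind}\mathbb V_r$ is then a finitely generated projective generator of the corresponding block of $\tilde G$. Its elements are the quasi-periodic Laurent polynomial families $f_x\in I(\chi_{x_1},\dots,\chi_{x_r})$.

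**Step 2: the Hecke action.** Normalize $\mathcal A_i$ by the factor used to define $S$, and call the result $\mathcal S_i$. Put $(s_if)_x=\mathcal S_i(f_{s_ix})$. The integral $\mathcal A_i^0$ commutes with every $K^{(j)}$, and $P_i$ is the flip. So $s_i$ preserves quasi-periodicity. By §3 and (7), the $s_i$ define an action of $\mathfrak S_r$ on rational families.

Put $\rho=x_i/x_{i+1}$, and let $g$ range over a compact set. By (5), for large $l$ the value $(\mathcal A_i^0f_x)(g)$ is a Laurent polynomial plus
$$\sum_{k\ge l}\rho^kC_kf_x(g),\qquad C_k=\int_{\varpi^k\mathfrak o^\times}c_i(t)\,d^\times t.$$
The sequence $C_k$ has period $m$, and its sum over one period is $|m|^{1/2}(1-v)P_i$. Hence $(1-v\rho^m)\mathcal S_i$ preserves Laurent polynomial families, and $\mathcal S_i=1$ at $\rho=1$.

The proof of Lemma 3 now shows that (8) defines a homomorphism $\mathcal H_r\to\operatorname{End}_{\tilde G}\Pi$. Explicitly, $T_i$ is $q|m|^{-1/2}\mathcal A_i$ plus a rational function of $X$, where $\mathcal A_i$ is applied to $f_{s_ix}$.

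**Step 3: this homomorphism is bijective.** By Frobenius reciprocity, an endomorphism $\varphi$ of $\Pi$ is determined by the map $f\mapsto(\varphi f)(1)$.

List the Weyl group as $w^1,w^2,\dots$ in order of increasing length. Let $\Pi^k$ consist of the functions vanishing on the Bruhat cells of $(w^j)^{-1}$ for all $j<k$. Put $\ell_k(f)=(\mathcal A_{w^k}f)(1)$, where $\mathcal A_w$ is the product of the $\mathcal A_i$ along a reduced word. By the geometric lemma, $\ell_j$ vanishes on $\Pi^k$ for $j<k$, and $\ell_k$ identifies the normalized Jacquet module of $\Pi^k/\Pi^{k+1}$ with $\mathbb V_r$.

By Step 2, $T_w$ is a nonzero constant times $\mathcal A_w$, plus shorter terms with rational coefficients. So on $\Pi^k$, the map attached to $T_{w^k}$ is a nonzero constant times $\ell_k$.

If the map attached to $\varphi$ vanishes on $\Pi^{k+1}$, then on $\Pi^k$ it is a unique $\mathbb C[X^{\pm1}]$-multiple of $\ell_k$, because $\operatorname{End}_{\tilde T}\mathbb V_r=\mathbb C[X^{\pm1}]$. Subtract the corresponding multiple of $T_{w^k}$ and descend on $k$. This shows that the $T_w$ form a $\mathbb C[X^{\pm1}]$-basis of $\operatorname{End}\Pi$. Thus $\operatorname{End}\Pi=\mathcal H_r$, and $M\mapsto M\otimes_{\mathcal H_r}\Pi$ is the required equivalence.

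**Step 4: the Whittaker functor.** The Jacquet integral identifies $J(\Pi)$ with $\mathbb V_r$. By §3, this identification is $\mathcal H_r$-linear. Coinvariants commute with tensor products, so
$$J(M\otimes_{\mathcal H_r}\Pi)=M\otimes_{\mathcal H_r}\mathbb V_r=\Phi(M).$$
By Theorem B, this functor factors through the Schur–Weyl quotient $\mathcal P_m$. ∎
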